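\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}
\newcommand{\calE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\numberwithin{equation}{section}

\title{Nonconvergent Solutions of the Attraction-Repulsion Transport Equation with Power Kernels}
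\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a probability density on $\R^d$ that is attracted by a background $\omega$ through the kernel $|x|^{1+a}$ and repels itself through $|x|^{1+r}$, where $0\le r\le a<1$. It is known to approach a zero-flux stationary state along a sequence of times. We show that the passage to a sequence cannot be avoided. For $r\le a<(1+r)/2$, every admissible mass of $\omega$ and all large $d$, we construct smooth compactly supported data whose omega-limit set is a closed curve of stationary states. This includes the Wasserstein gradient flow of the Maximum Mean Discrepancy with kernel $-|x|^q$ for every $1\le q<2$. For the energy distance, $d\ge25$ suffices. In the opposite direction, when attraction dominates, we prove that the whole trajectory converges to the energy minimizer in dimension one for all exponents and, if $r=0$, in dimension two for radial backgrounds and in dimension three for radial data.
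\end{abstract}

{\it Keywords}: attraction-repulsion dynamics, Wasserstein gradient flows, omega-limit sets, nonconvergence, Maximum Mean Discrepancy

\smallskip
AMS Classification: 35Q70, 35B40, 49Q22

\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of the nonlocal transport equation
\begin{equation}\label{eq:main}
\partial_t\phi_t=\diver(\phi_t\nabla F_{\phi_t}),\qquad
F_\phi:=V-\psi_r*\phi,\qquad V:=\psi_a*\omega,
\end{equation}
where $\psi_s(x):=|x|^{1+s}$ and $0\le r\le a<1$. The unknown is a probability density on $\R^d$, and $\omega\ge0$ is a fixed density of mass $M$. We call $M$ \emph{admissible} if
\[
a>r\ \text{ and }\ M>0,\qquad\text{or}\qquad a=r\ \text{ and }\ M\ge1.
\]
When $a=r$ and $M=1$, equation \eqref{eq:main} is the gradient flow of the squared Maximum Mean Discrepancy (MMD) to the target $\omega$. In the other admissible cases we say that \emph{attraction dominates}.

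\subsection*{Gradient flow structure and the convergence problem}

Solutions dissipate the energy
\begin{equation}\label{eq:energy}
E(\phi):=\int V\dd\phi-\frac12\iint\psi_r(x-y)\dd\phi(x)\dd\phi(y).
\end{equation}
Fornasier, Huang, and Sun \cite[Theorem 8.5 and Corollary 8.9]{FHS} proved that, for admissible $M$ and under moment conditions, $\phi_t$ converges along a sequence of times, and that every such limit satisfies $\phi\nabla F_\phi=0$. They obtain convergence of the whole trajectory under the hypothesis that there is only one limit point.

It is natural to expect that this hypothesis is superfluous. The energy is strictly convex along linear interpolations, so its minimizer is unique. Moreover, a smooth curve of stationary states necessarily has an unstable part (Remark~\ref{rem:alternation}), from which a bounded density should be repelled. Our main result is that the hypothesis nevertheless cannot be removed.

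\subsection*{Relation to the literature}

In one dimension, Di Francesco, Fornasier, H\"utter, and Matthes \cite{DFHM} proved convergence to an explicit state when $r=0$. For $r>0$ their compactness argument does not identify the limit. For the MMD flow, Rosenzweig, Slep\v{c}ev, and Wang \cite{RSW} proved that all limit points are stationary. They also proved convergence to the target under uniform moment and $L^p$ bounds, and asked whether such bounds propagate. Convergence without these bounds holds if jumps are added to the dynamics \cite{DLRR}. On compact spaces there are local convergence results for Sobolev discrepancies \cite{CCCF} and global ones for the uniform target \cite{LR}. We know of no earlier nonconvergent solution of \eqref{eq:main} with admissible mass.

Smooth gradient flows in the plane can spiral toward a circle of equilibria \cite{PdM,AMA}. Pol\'a\v{c}ik and Rybakowski \cite{PR} realized this ``Mexican hat'' in semilinear heat equations, and we use it too. We also use the distinction between displacing a concentrated cluster and spreading it, which underlies the stability theory of Dirac masses and spherical shells in \cite{FR,BCLR}. The appendix reduces a smooth loss to moment matching at small scales, an idea familiar from mixture models \cite{KB}. Our convergence theorem uses an entropy balance, as in \cite{LR}, and a rotation argument modeled on Carrillo and Shu \cite{CS}.

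\subsection*{Contributions and organization of this paper}

Theorem~\ref{thm:main} gives, for $r\le a<(1+r)/2$, every admissible $M$ and all large $d$, data $\omega,\phi_0\in C_c^\infty(\R^d)$ whose omega-limit set is a simple closed curve. The mechanism is \emph{alternating stability}. Two light clusters, each concentrating on a two-sphere, travel around a loop of stationary states. Each is unstable on part of the loop, but is compressed so strongly on another part that it contracts over every full turn.

Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:tools} treats measures carried by finitely many group orbits and shows how to perturb $V$. Section~\ref{sec:stationary} constructs the stationary states, and Section~\ref{sec:nonconv} the nonconvergent solution. In Section~\ref{sec:conv} we remove the uniqueness hypothesis, and identify the limit as the minimizer, in three low-dimensional situations. Section~\ref{sec:mmd} records the consequences for the MMD flow.

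Two limitations should be stated. The construction does not cover $a\ge(1+r)/2$, and we do not determine the smallest dimension in which convergence fails.

\section{Setting, notation, and known results}\label{sec:setting}

\begin{assumption}[Standing hypotheses]\label{ass}
The densities $\omega,\phi_0\ge0$ belong to $L^1\cap L^\infty$ and have finite moments of some order $p>1$ with $p\ge1+a$. Moreover $\int\phi_0=1$, and $M=\int\omega$ is admissible.
\end{assumption}

A probability measure $\phi$ is a \emph{zero-flux stationary state} if $\nabla F_\phi=0$ holds $\phi$-a.e., with the convention $\nabla\psi_0(0)=0$. The \emph{omega-limit set} of a solution consists of its narrow limits along sequences $t_k\to\infty$.

\begin{theorem}[{\cite[Theorem 4.1, Propositions 5.1 and 8.1, Corollary 8.9]{FHS}}]\label{thm:known}
Under Assumption~\ref{ass}, equation \eqref{eq:main} has a unique Lagrangian solution
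\[
\phi_t=(X_t)_\#\phi_0,\qquad \dot X_t=-\nabla F_{\phi_t}(X_t),
\]
whose density and $p$-th moment are bounded on finite time intervals. The energy $E(\phi_t)$ is nonincreasing. If attraction dominates, then $\sup_t\int|x|^{1+a}\dd\phi_t<\infty$, and every omega-limit point is a zero-flux stationary state.
\end{theorem}

The density bound makes the velocity Lipschitz in space, so $X_t$ is defined at every point. By uniqueness, the solution inherits the orthogonal symmetries of the data.

We write $g_s(t):=t^{(1+s)/2}$. The classical formula
\begin{equation}\label{eq:LK}
\psi_s(x)=c_{d,s}\int(1-\cos\kappa\cdot x)|\kappa|^{-d-1-s}\dd\kappa,\qquad c_{d,s}>0,
\end{equation}
gives, for signed measures $\nu$ of mass zero with finite $(1+s)$-moment,
\begin{equation}\label{eq:cnd}
-\iint\psi_s(x-y)\dd\nu(x)\dd\nu(y)=c_{d,s}\int|\widehat\nu(\kappa)|^2|\kappa|^{-d-1-s}\dd\kappa .
\end{equation}

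\section{Invariant configurations and perturbations of the potential}\label{sec:tools}

Let $G=O(N_1)\times\dots\times O(N_J)$, with all $N_j\ge3$, act on $\R^d=\R^{N_1}\times\dots\times\R^{N_J}\times\R^l$, trivially on the last factor. Choose a line in each $\R^{N_j}$, and let $\fa\cong\R^{J+l}$ be the product of these lines and $\R^l$. Every orbit meets $\fa$. We call the first $J$ coordinates of $\xi\in\fa$ its \emph{radii}. Let $\sigma_\xi$ be the uniform probability measure on the orbit $G\xi$, and put
\[
k_s(x,\xi):=\psi_s*\sigma_\xi(x)=\int_G\psi_s(x-g\xi)\dd g,\qquad k:=k_r.
\]

\begin{lemma}[Regularity of orbit potentials]\label{lem:kernel}
If $n\ge1$ radii of $\xi_0$ are nonzero, then $k_s(x,\xi)$ is jointly of class $C^{2n}$ for $x\in\R^d$ and $\xi$ near $\xi_0$.
\end{lemma}

\begin{proof}
The set $\{g:|x-g\xi|<t\}$ has Haar measure at most $Ct^{2n}$. On bounded sets, the derivatives of $g_s(|z|^2+\eps)$ of order at most $2n$ are bounded by $C|z|^{1-2n}$, uniformly in $\eps\in(0,1]$. Evaluated at $z=x-g\xi$, they are therefore uniformly integrable in $g$. Hence the regularized kernels converge in $C^{2n}_{\rm loc}$ as $\eps\downarrow0$.
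\end{proof}

Fix finitely many masses $m_i>0$ of sum one, and subspaces $\fa_i\subset\fa$, each obtained by setting some radii (possibly none, but not all) equal to zero. A \emph{configuration} is a point $p=(p_i)\in\prod_i\fa_i$ whose remaining radii are positive and whose orbits $Gp_i$ are distinct. For a $G$-invariant $V\in C^2$, put
\[
\Phi_p:=\sum_im_i\sigma_{p_i},\qquad F_p:=F_{\Phi_p},\qquad\calE(p):=E(\Phi_p).
\]
Let $\lambda_i(p)$ be the smallest eigenvalue of the Hessian of $F_p|_\fa$ at $p_i$. We call $p$ \emph{stable} if $\nabla F_p(p_i)=0$ and $\lambda_i(p)>0$ for all $i$.

The spaces $\fa$ and $\fa_i$ are fixed spaces of subgroups of $G$, so gradients of invariant functions are tangent to them. If $V$ is smooth, then so is $\calE$. Indeed, distinct orbits are at positive distance, and $k(\xi,\xi)$ is an average of $g_r(\sum_j\xi_j^2t_j)$ over bounded $t_j\ge0$, which is smooth in the positive radii.

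\begin{lemma}[Persistence of stable configurations]\label{lem:persist}
We have
\begin{equation}\label{eq:hess}
\nabla_{p_i}\calE=m_i\nabla F_p(p_i),\qquad
D^2\calE(p)(v,v)\ge\sum_im_iD^2F_p(p_i)(v_i,v_i).
\end{equation}
In particular, $D^2\calE$ is positive definite at a stable configuration, and stable configurations persist under invariant $C^2$-small perturbations of $V$ near their orbits.
\end{lemma}

\begin{proof}
Differentiate $\calE=\sum m_iV(p_i)-\frac12\sum m_im_jk(p_i,p_j)$. The difference between the two sides of the inequality is
\[
-\lim_{h\to0}h^{-2}\iint\psi_r(x-y)\dd(\Phi_{p+hv}-\Phi_p)^{\otimes2},
\]
which is nonnegative by \eqref{eq:cnd}. Persistence follows from the implicit function theorem and Lemma~\ref{lem:kernel}.
\end{proof}

\begin{lemma}[Prescribing the potential on a ball]\label{lem:flex}
For every open ball $B$ centered at $0$ there are a ball $B'$, an integer $n_0$, and a linear map $W\mapsto\omega_W$ from $C_c^\infty(B)$ to $C_c^\infty(B')$, commuting with $O(d)$, such that
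\[
\psi_a*\omega_W=W\ \text{ on }B,\qquad\int\omega_W=0,\qquad\|\omega_W\|_\infty\le C\|W\|_{C^{n_0}}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a constant multiple of $(-\Delta)^{(d+1+a)/2}$. For $U\in C_c^\infty(2B)$, the function $\mathcal LU$ is smooth and has integral zero. It is bounded by $C\|U\|_{C^{n_0}}$ for large $n_0$, and by $C\|U\|_\infty|x|^{-2d-1-a}$ outside $4B$. By \eqref{eq:LK} and Fubini's theorem, the constant can be chosen so that $\psi_a*\mathcal LU=U$.

Take a radial $\chi\in C_c^\infty(2B)$ equal to one on $B$, and a radial probability density $\beta\in C_c^\infty(B)$. For $L\ge4$ put $\chi_L:=\chi(\cdot/L)$ and
\[
\mathcal RU:=(1-\chi_L)\mathcal LU-\beta\int(1-\chi_L)\mathcal LU,\qquad
\mathcal TU:=\chi\,(\psi_a*\mathcal RU).
\]
The decay estimate gives $\|\mathcal TU\|_{C^n}\le C_nL^{-d}\|U\|_\infty$ for every $n$. For large $L$, a Neumann series therefore solves $U-\mathcal TU=W$ in $C_c^\infty(2B)$. Set $\omega_W:=\mathcal LU-\mathcal RU$.
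\end{proof}

Consequently, if $\omega\in C_c^\infty$ is nonnegative and is positive on $\overline{B'}$, then any $C^{n_0}$-small $W\in C_c^\infty(B)$ can be added to $V|_B$ without changing these properties or the mass of $\omega$.

\section{Construction of stationary states}\label{sec:stationary}

\subsection{A stable configuration with an empty valley}

Write points of $\R^d$ as $(x,z)\in\R^{d-5}\times\R^5$.

\begin{definition}[Seed]
A \emph{seed} consists of a group $G_0\times O(5)$ as above with $l=0$, an invariant compactly supported measure $\omega\ge0$ with $V\in C^2$, a stable configuration $\bar b$ with all orbits in $\{z=0\}$, and a sphere
\[
\Sigma=\{x=0,\ |z|=R\},\qquad R>0,
\]
such that $F_{\bar b}|_\fa$ has zero gradient and positive definite Hessian on $\Sigma\cap\fa$. We call $\bar b$ the \emph{base} and $\Sigma$ the \emph{valley}.
\end{definition}

By Lemma~\ref{lem:persist} and the implicit function theorem, seeds persist under invariant $C^2_{\rm loc}$-small perturbations of $V$, modulo constants.

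\begin{proposition}[Existence of seeds]\label{prop:seed}
Let $r\le a<(1+r)/2$. For all large $N$ there is a seed in $\R^{N+5}$ with $G_0=O(N)$, whose background is a finite combination of measures $\sigma_\xi$ with $\xi\ne0$.
\end{proposition}

\begin{proof}
Put $u=|x|^2$ and $w=|z|^2$, and let $\zeta_n$ be one coordinate of a uniform point of $\mathbb S^{n-1}$. The base will be the unit sphere of $\R^N$. Its $\psi_r$-potential, and the $\psi_a$-potential of the unit sphere of $\R^5$, are
\[
P(u,w)=\EE\,g_r(1+u+w-2\sqrt u\,\zeta_N),\qquad
Q(u,w)=\EE\,g_a(1+u+w-2\sqrt w\,\zeta_5).
\]
Mass $L^{1-a}$ on the sphere of radius $L$ in $\R^N$ has a $\psi_a$-potential that tends, modulo constants, to $\frac{1+a}2[(1-\frac{1-a}N)u+w]$ in $C^2_{\rm loc}$ as $L\to\infty$. By persistence it suffices to find $c,\mu,w_0>0$ such that
\[
F:=c\Bigl[\Bigl(1-\frac{1-a}N\Bigr)u+w\Bigr]+\frac\mu NQ-P
\]
satisfies
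\begin{equation}\label{eq:seed}
F_u=0,\ F_{uu}>0,\ F_w>0\ \text{ at }(1,0);\qquad
F_w=0,\ F_{ww}>0,\ F_u>0\ \text{ at }(0,w_0).
\end{equation}

Fix $\mu$, determine $c$ from $F_u(1,0)=0$, and let $N\to\infty$. Then $\zeta_N\to0$ in probability. The integrands below are $O((1-\zeta_N)^{-1/2})$, hence bounded in $L^2$, so we may pass to the limit. We obtain $c\to\gamma:=g_r'(2)$ and $F_{uu}(1,0)\to-g_r''(2)>0$. Also $F_w(0,w)\to\gamma-g_r'(1+w)$ in $C^1$ near $w=1$. Thus there is $w_0\to1$ with $F_w(0,w_0)=0$ and $F_{ww}(0,w_0)>0$.

Let $\mathcal D:=\partial_w-\partial_u$. It remains to arrange $\mathcal DF(1,0)>0>\mathcal DF(0,w_0)$. Integration by parts in $\zeta_N$ gives
\[
\mathcal DP=-\frac2{N-1}\EE\bigl[(1-\zeta_N^2)\,g_r''(1+u+w-2\sqrt u\,\zeta_N)\bigr].
\]
Hence $N\mathcal DP\to-2g_r''(2)=\gamma(1-r)/2$ at both points. With $f(w):=Q(1-w,w)$, it follows that
\[
N\mathcal DF(1,0)\to\gamma\Bigl(\frac{1+r}2-a\Bigr)+\mu f'(0),\qquad
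N\mathcal DF(0,w_0)\to\gamma\Bigl(\frac{1+r}2-a\Bigr)+\mu f'(1).
\]
All nonconstant Taylor coefficients of $f(w)=g_a(2)\,\EE(1-\sqrt w\zeta_5)^{(1+a)/2}$ are negative, so $f'(1)<f'(0)<0$. Since $a<(1+r)/2$, we can choose $\mu>0$ so that the first limit is positive and the second is negative.
\end{proof}

For $a=r=0$ one can take $N=5$; see Example~\ref{ex:five}. These backgrounds have large mass. When $a>r$ the mass can be changed by scaling. When $a=r$ we need the following result, which is proved in Appendix~\ref{app:mass}.

\begin{proposition}[Seeds of mass less than one]\label{prop:mass}
Let $a=r$, and suppose that the conclusion of Proposition~\ref{prop:seed} holds for some $N$. Then for every $d\ge N+20$ there is a seed in $\R^d$ with $\omega(\R^d)<1$.
\end{proposition}

\begin{lemma}[Smooth seeds]\label{lem:smooth}
Given a seed of background mass $M'<M$, there is a seed of background mass $M$ such that $\omega\in C_c^\infty$ and $\omega>0$ on $\overline{B'}$. Here $B$ is a centered ball containing the base and the valley, and $B'$ is given by Lemma~\ref{lem:flex}.
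\end{lemma}

\begin{proof}
Fix $B$. Mollify $\omega$ radially at a small scale and add $(M-M')L^{-d}\beta(\cdot/L)$, where $\beta\in C_c^\infty$ is a radial probability density with $\beta(0)>0$. The added potential has gradient and Hessian $O(L^{a-1})$ on $B$. For large $L$, persistence applies.
\end{proof}

\subsection{A family with alternating stability}

Take a seed as in Lemma~\ref{lem:smooth}. Split $z=(z',y)\in\R^3\times\R^2$, and from now on use the smaller group $G=G_0\times O(3)$, for which $l=2$. The base is still a stable configuration, because the $z$-Hessian of $F_{\bar b}$ at its points is a positive multiple of the identity. We identify $\R^2$ with $\mathbb C$.

\begin{proposition}[Alternating stability]\label{prop:family}
Let $\Lambda>0$. After an arbitrarily small $G$-invariant perturbation of $\omega$ by Lemma~\ref{lem:flex}, there are masses $m_i$, constants $\delta,\lambda_*>0$, and a smooth family of configurations $P(\eta)$ in $B$, for $\eta\in\R^2$ with $|\eta|\le2$, with the following properties.
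\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The $y$-component of $P_1(\eta)$ is $\delta\eta$. The union of the orbits of $P_1(\eta)$ is at positive distance from all orbits of the other points.
\item At $P(\eta)$ we have $\nabla\calE=0$ and $D^2\calE\ge0$, and the kernel of $D^2\calE$ is the tangent plane of the family.
\item For each $i$ there is an arc $I_i\subset\R/2\pi\mathbb Z$ of length $\pi/6$ such that
\[
\lambda_i(P(e^{\ii\theta}))\ge\lambda_*(\Lambda\one_{I_i}(\theta)-1)\qquad\text{for all }\theta.
\]
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:alternation}
If $v\ne0$ is tangent to a curve of critical configurations, then $D^2\calE(v,v)=0$. By \eqref{eq:hess}, the $\lambda_i$ cannot all be positive at any point of the curve. Stability can therefore hold only on average.
\end{remark}

\begin{proof}
\emph{Step 1: two light spheres in the valley.}
Label the base points $b_i$ by $i\ge3$, and multiply their masses $\bar m_i$ by $1-2m$. Let $\beta_i\in\R^2$ be the $y$-component of $b_i$, which vanishes in the seed. Add two points $p_1,p_2$ of mass $m$, with orbits $\{x=0,\ |z|=R_j,\ y=y_j\}$. We keep $(y_1,y_2)$ near $(0,\bar y)$, where $0<|\bar y|<R$ will be chosen in Step~2. Then
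\begin{equation}\label{eq:split}
\calE=E((1-2m)\Phi_b)+m\sum_{j=1}^2\Bigl[V(R_j)-(1-2m)\sum_{i\ge3}\bar m_i\,g_r(|b_i|^2+R_j^2-2\beta_i\cdot y_j)\Bigr]+m^2\mathcal I,
\end{equation}
where $V(R_j)$ is the value of $V$ on the $j$-th orbit and $\mathcal I:=-\frac12\sum_{j,j'\le2}k(p_j,p_{j'})$.

The equations $\partial_b\calE=0$ and $m^{-1}\partial_{R_j}\calE=0$ are smooth through $m=0$. At $m=0$ they are solved by $(b,R_1,R_2)=(\bar b,R,R)$ for all $y_1,y_2$, with an invertible block-triangular Jacobian. They therefore determine
\[
(b,R_1,R_2)=(\bar b,R,R)+O(m)
\]
as smooth functions of $(m,y_1,y_2)$. For small $m>0$, the Hessian of $\calE$ in these eliminated variables is positive definite: its diagonal blocks are bounded below by $c$ and $cm$, and the off-diagonal block is $O(m)$. Let $e_m(y_1,y_2)$ be the resulting value of $\calE$, and put $h_m:=m^{-2}(e_m-e_m(0,\bar y))$.

\smallskip\noindent\emph{Step 2: nondegenerate coupling.}
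We have $\nabla_{y_j}e_m=\partial_{y_j}\calE$, and $\beta_i/m$ is smooth through $m=0$. Hence \eqref{eq:split} shows that $h_m$ converges in $C^\infty$ to a function $h_0$ as $m\to0$. Differentiating the equation for $b$ shows that $\partial_m\beta_i|_{m=0}$ is an affine function of $y_1+y_2$. By $O(2)$-equivariance it is a scalar multiple of $y_1+y_2$.

When $R_1=R_2=R$, we have $k(p_1,p_2)=\EE\,g_r(2R^2-2y_1\cdot y_2-2\rho_1\rho_2\zeta_3)$, where $\rho_j^2=R^2-|y_j|^2$. Thus, for a constant $c_0$,
\[
\nabla_{y_1}h_0(0,y_2)=\varphi(|y_2|)\frac{y_2}{|y_2|},\qquad
\varphi(t):=t\Bigl(2\,\EE\,g_r'\bigl(2R^2-2R\sqrt{R^2-t^2}\,\zeta_3\bigr)-c_0\Bigr).
\]
The expectation is bounded, and it is nonconstant because $g_r'$ is strictly convex. So $\varphi(0+)=0$ and $\varphi\not\equiv0$, whence $\varphi\varphi'\ne0$ somewhere. The Jacobian determinant of the displayed map is $\varphi\varphi'/t$. We can therefore fix $\bar y$ such that $\partial_{y_1}\partial_{y_2}h_0(0,\bar y)$ is invertible. Denote minus its inverse by $T$.

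\smallskip\noindent\emph{Step 3: a Legendre pair.}
Set $y_1=\delta\eta_1$, $y_2=\bar y+\delta T\eta_2$, and
\[
\mathcal C(\eta_1,\eta_2):=\delta^{-2}\bigl[h_m(y_1,y_2)-h_m(y_1,\bar y)-h_m(0,y_2)\bigr].
\]
Then $\mathcal C\to-\eta_1\cdot\eta_2$ in $C^\infty_{\rm loc}$ as $(\delta,m)\to(0,0)$.

For $L>1$, choose $f_0\in C^\infty(\R)$ with $L^{-1}\le f_0''\le L$, such that $f_0''=L$ on $[\frac12,\infty)$ and $f_0''=L^{-1}$ on $(-\infty,-\frac12]$. Put $f_1(\eta):=f_0(\operatorname{Re}\eta)+f_0(\operatorname{Im}\eta)$. For small $\delta$ and $m$, the equation
\[
\nabla f_1(\eta_1)+\partial_{\eta_1}\mathcal C(\eta_1,\eta_2)=0
\]
defines an embedding $\eta_2=\Psi(\eta_1)$ of $\{|\eta_1|\le3\}$, close to $\nabla f_1$ in $C^\infty$. Define $f_2$ on its image by
\[
f_2(\Psi(\eta)):=-f_1(\eta)-\mathcal C(\eta,\Psi(\eta)).
\]
This function is close in $C^\infty$ to the Legendre transform of $f_1$. We fix $\delta$ so small that, for all small $m$,
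\begin{equation}\label{eq:legendre}
D^2f_2(\Psi(\eta))\ge\tfrac12\bigl(D^2f_1(\eta)\bigr)^{-1},
\end{equation}
and the ranges of $y_1$ and $y_2$ are disjoint.

The function $\mathcal H:=f_1(\eta_1)+f_2(\eta_2)+\mathcal C$ and its $\eta_1$-gradient vanish on the graph of $\Psi$. Since $D\Psi$ is invertible, its full gradient vanishes there. Its Hessian annihilates the tangent plane of the graph and is positive definite on the complementary plane of $\eta_1$-directions. Put
\[
W_1(y_1):=\delta^2f_1(\eta_1)-h_m(y_1,\bar y),\qquad
W_2(y_2):=\delta^2f_2(\eta_2)-h_m(0,y_2),
\]
so that $h_m+W_1+W_2=\delta^2\mathcal H$.

Let $P(\eta)$ be the configuration with $\eta_1=\eta$, $\eta_2=\Psi(\eta)$, and the other variables given by Step~1. Using cutoffs independent of $m$, choose an invariant $W\in C_c^\infty(B)$ that equals $W_j(y)$ near the orbits of $P_j(\eta)$, for $j=1,2$ and $|\eta|\le2$, and vanishes near the base. Its $C^{n_0}$ norm stays bounded as $m\to0$, so Lemma~\ref{lem:flex} allows us to add $mW$ to $V$. This adds $m^2(W_1+W_2)$ to $\calE$ and leaves the equations of Step~1 unchanged. The reduced energy becomes $m^2\delta^2\mathcal H$ plus a constant. Its Hessian is the Schur complement of a positive definite block of $D^2\calE$. This proves (i) and (ii).

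\smallskip\noindent\emph{Step 4: the eigenvalues.}
In this step the constants $c,C>0$ are independent of $L,\delta,m$. Let $I_1=[\pi/6,\pi/3]$ and $I_2=I_1+\pi$. By the choice of $f_0$ and \eqref{eq:legendre}, at $P(e^{\ii\theta})$ we have
\[
D^2W_j\ge cL\one_{I_j}(\theta)-C,\qquad j=1,2.
\]
Let $H_j$ be the Hessian of the seed potential $F_{\bar b}|_\fa$ at the point of $\Sigma\cap\fa$ nearest to $p_j$. It is nonnegative, and its kernel is the tangent plane of $\Sigma\cap\fa$. The projection $v\mapsto v_y$ is injective on that plane. Therefore $H_j(v,v)+t|v_y|^2\ge ct|v|^2$ for $0\le t\le1$.

By Step~1 and Lemma~\ref{lem:kernel}, the Hessian of $F_p|_\fa$ at $p_j$ equals $H_j+mD^2W_j+O(m)$. Hence, if $mL$ is small,
\[
\lambda_j\ge m\bigl(cL\one_{I_j}(\theta)-C\bigr),\qquad j=1,2.
\]
The eigenvalues of the base stay bounded below by a positive constant. Choosing first $L$ large, then $\delta$ small, and then $m$ small gives (iii) with $\lambda_*=Cm$.
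\end{proof}

\section{Failure of long-time convergence}\label{sec:nonconv}

\begin{theorem}[A closed curve of omega-limit points]\label{thm:main}
Let $0\le r\le a<(1+r)/2$. There is $d_0=d_0(a,r)$, with $d_0(0,0)\le25$, such that the following holds for every $d\ge d_0$ and every admissible $M$. There exist nonnegative $\omega,\phi_0\in C_c^\infty(\R^d)$, of masses $M$ and $1$, such that the solution of \eqref{eq:main} is supported in a fixed ball and its omega-limit set is a simple closed curve of zero-flux stationary states. In particular, $\phi_t$ has no narrow limit as $t\to\infty$.
\end{theorem}

\begin{proof}
If $\phi_t$ solves \eqref{eq:main}, then $(\ell\,\cdot)_\#\phi_{\ell^{r-1}t}$ solves it with background $\ell^{r-a}(\ell\,\cdot)_\#\omega$. When $a>r$, it thus suffices to treat one value of $M$. In all cases, Propositions~\ref{prop:seed} and~\ref{prop:mass}, Example~\ref{ex:five} and Lemma~\ref{lem:smooth} provide the required smooth seed. Apply Proposition~\ref{prop:family} with $\Lambda:=20e^{2\pi}$.

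We give configuration space the scalar product $\sum_im_iv_i\cdot v_i'$, so that $\nabla\calE=(\nabla F_p(p_i))_i$. Below, $s_0$ is large and $\eps_0$ is small, and constants depend on neither.

\smallskip\noindent\emph{Step 1: a spiral groove.}
Put $\Gamma(s):=P((1+1/s)e^{\ii s})$. For large $s$, all derivatives of $\Gamma$ are bounded and $|\Gamma'|$ is bounded below. The formula
\[
\eta=(1+1/\theta+n)e^{\ii\theta},\qquad\theta>s_0-2,\quad|n|<\theta^{-2},
\]
defines coordinates on a spiral strip, since consecutive turns are about $2\pi\theta^{-2}$ apart. On this strip set
\[
Z:=\chi(\theta^2n)\,\chi_1(\theta-s_0)\Bigl(\int_\theta^\infty e^{-s}|\Gamma'(s)|^2\dd s+e^{-\theta/4}n^2\Bigr),
\]
and let $Z=0$ elsewhere. Here $\chi\in C_c^\infty(-1,1)$ equals one on $[-\frac12,\frac12]$, and the smooth function $\chi_1$ vanishes on $(-\infty,-\frac32]$ and equals one on $[-1,\infty)$.

Derivatives of $Z$ of order $j$ are $O(\theta^{2j}e^{-\theta/4})$. Thus $Z$ is smooth, vanishes to infinite order on the unit circle, and tends to zero in every $C^j$ as $s_0\to\infty$. By property (i) and Lemma~\ref{lem:flex}, we may add to $V$ an invariant function that equals $Z(y/\delta)/m_1$ near the orbits of $P_1$ and vanishes near the others. This fixes $\omega$.

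The new energy on configurations is $\widetilde\calE=\calE+Z(y_1/\delta)$. Regard $\theta$ and $n$ as functions of $p$. For $s\ge s_0$ and $|q|\le e^{-2s/3}$, both cutoffs equal one at $\Gamma(s)+q$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
\nabla\widetilde\calE(\Gamma(s)+q)=-e^{-s}|\Gamma'|^2\nabla\theta+H(s)q+O(e^{-4s/3}),\qquad
H:=D^2\calE+2e^{-s/4}\nabla n\otimes\nabla n.
\end{equation}
The coefficients are evaluated at $\Gamma(s)$. We have $\langle\nabla\theta,\Gamma'\rangle=1$ and $\langle\nabla n,\Gamma'\rangle=0$, and the differential of $n$ is uniformly nonzero on the tangent planes of the family $P$. Property (ii) therefore yields
\begin{equation}\label{eq:H}
H\Gamma'=0,\qquad\langle Hq,q\rangle\ge ce^{-s/4}|q|^2\quad\text{for }q\perp\Gamma'.
\end{equation}

\smallskip\noindent\emph{Step 2: reduction of the transport equation.}
Let $\phi_0\in C_c^\infty$ be any invariant probability density that has mass $m_i$ in the $\eps_0$-neighborhood of the orbit of $\Gamma_i(s_0)$, for every $i$. The flow commutes with $G$ and preserves $\fa$ and each $\fa_i$. Hence
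\[
\phi_t=\sum_im_i\int\sigma_{X_t(\xi)}\dd\nu_i(\xi)
\]
for probability measures $\nu_i$ on $D_i:=\{\xi\in\fa:|\xi-\Gamma_i(s_0)|\le\eps_0\}$. Define the centers and the width by
\[
p_i(t):=X_t(\Gamma_i(s_0)),\qquad\eps(t):=\max_i\max_{\xi\in D_i}|X_t(\xi)-p_i(t)|.
\]
By the implicit function theorem, we can write $p(t)=\Gamma(s(t))+q(t)$ with $q\perp\Gamma'(s)$ and $s(0)=s_0$, as long as $q$ is small. We work on the maximal time interval on which
\begin{equation}\label{eq:boot}
|q|<e^{-2s/3},\qquad\eps<e^{-2s}.
\end{equation}
On this interval, Lemma~\ref{lem:kernel} gives $\dot p=-\nabla\widetilde\calE(p)+O(\eps)$.

\smallskip\noindent\emph{Step 3: the centers follow the groove.}
Differentiating the orthogonality relation gives $\dot s\,(|\Gamma'|^2-\langle q,\Gamma''\rangle)=\langle\dot p,\Gamma'\rangle$. Moreover, $\langle q,\dot q\rangle=\langle q,\dot p\rangle$. From \eqref{eq:taylor} and \eqref{eq:H} we obtain
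\begin{equation}\label{eq:speed}
\dot s=e^{-s}\bigl(1+O(e^{-s/3})\bigr),\qquad
\frac{\mathrm d}{\mathrm dt}|q|\le-ce^{-s/4}|q|+Ce^{-s}.
\end{equation}
For large $s_0$, this implies $\frac12\le e^s\dot s\le2$. At a time when $|q|=e^{-2s/3}$, the derivative of $|q|$ would be at most $-\frac c2e^{-11s/12}$, whereas that of $e^{-2s/3}$ is $O(e^{-5s/3})$. So the first inequality in \eqref{eq:boot} cannot become an equality.

\smallskip\noindent\emph{Step 4: the clusters contract.}
Let $\xi\in D_i$. On the segment from $p_i(t)$ to $X_t(\xi)$, compare the Hessian of $F_{\phi_t}|_\fa$ with the Hessian defining $\lambda_i(P(e^{\ii s}))$. By Lemma~\ref{lem:kernel}, \eqref{eq:boot} and the smallness of $Z$, they differ by at most $\lambda_*$ if $s_0$ is large. Fix such an $s_0$. Property (iii) gives
\[
\frac{\mathrm d}{\mathrm dt}|X_t(\xi)-p_i|\le-\lambda_*\bigl(\Lambda\one_{I_i}(s)-2\bigr)|X_t(\xi)-p_i|.
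\]
Since $\int_{s_0}^s\one_{I_i}(\theta)e^\theta\dd\theta\ge\frac\pi6e^{s-2\pi}-e^{s_0}$, the bounds on $\dot s$ and the choice of $\Lambda$ imply
\[
\int_0^t\bigl(\Lambda\one_{I_i}(s(\tau))-2\bigr)\dd\tau
\ge\frac\Lambda2\Bigl(\frac\pi6e^{s-2\pi}-e^{s_0}\Bigr)-4e^s\ge e^s-\Lambda e^{s_0}.
\]
Consequently,
\begin{equation}\label{eq:width}
\eps(t)\le\eps_0\exp(\lambda_*\Lambda e^{s_0})\exp(-\lambda_*e^{s(t)}).
\end{equation}
Choose $\eps_0$ so that the right-hand side is at most $\frac12e^{-2s}$ for all $s\ge s_0$. Then \eqref{eq:boot} holds for all time.

By \eqref{eq:speed}, $s(t)$ increases continuously to infinity, with $e^{s(t)}/t\to1$. The $\infty$-Wasserstein distance between $\phi_t$ and $\Phi_{P(e^{\ii s(t)})}$ tends to zero. The omega-limit set is therefore $\{\Phi_{P(\eta)}:|\eta|=1\}$. These measures are distinct by (i). They are stationary by (ii), because $\nabla Z=0$ on the unit circle.
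\end{proof}

\section{Long-time convergence to the minimizer in low dimensions}\label{sec:conv}

\begin{theorem}[Full convergence]\label{thm:conv}
Let $0\le r\le a<1$, let Assumption~\ref{ass} hold, and suppose that attraction dominates. Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $d=1$;
\item $d=2$, $r=0$, and $\omega$ is radial;
\item $d=3$, $r=0$, and $\omega,\phi_0$ are radial.
\end{enumerate}
Then $\phi_t$ converges in the Wasserstein distance $W_{1+a}$ to the unique minimizer of $E$ among probability measures with finite $(1+a)$-moment.
\end{theorem}

\begin{proof}
\emph{Step 1: one minimizing limit point suffices.}
Theorem~\ref{thm:known} and Jensen's inequality give $|\nabla\psi_r*\phi_t(x)|\le(1+r)(|x|+C)^r$. On the other hand, $|x|^{-1-a}x\cdot\nabla V(x)\to(1+a)M$ at infinity. Hence $|X_t(x)|\le\max\{R_0,|x|-ct\}$ for some $R_0,c>0$. The closure $\mathcal K$ of the trajectory is thus compact in $W_{1+a}$, all limit points have compact support, and they all have the same energy. By \eqref{eq:cnd},
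\[
E(\mu)-E(\phi)>\int F_\phi\dd(\mu-\phi)\qquad\text{for }\mu\ne\phi.
\]
It therefore suffices to find one limit point $\phi$ that is supported on the set of global minima of $F_\phi$.

If $d=1$ and $r=0$, we can argue directly, as in \cite{DFHM}. The quantile function solves $\dot Y(s)=2s-1-V'(Y(s))$. For almost every $s$ it converges to the minimizer of the convex function $V(Y)-(2s-1)Y$, and $E$ is the integral of this expression over $s\in(0,1)$. We exclude this case from now on, and write
\[
A_\phi:=\Delta F_\phi=\Delta V-(1+r)(d+r-1)U^\phi,\qquad U^\phi:=|\cdot|^{r-1}*\phi.
\]
The function $\Delta V$ is bounded and continuous. The Jacobian of the flow is
\begin{equation}\label{eq:jac}
J_t=\exp\Bigl(-\int_0^tA_{\phi_\tau}(X_\tau)\dd\tau\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: domination.}
The domination principle \cite[Theorems 1.27 and 1.29]{La} applies to Riesz kernels $|x|^{\alpha-d}$ with $0<\alpha\le2$ and $\alpha<d$. It states that if $\phi$ has finite energy, $\nu\ge0$, and $U^\phi\le U^\nu$ holds $\phi$-a.e., then this inequality holds everywhere. Here $\alpha=d+r-1$; for $d=1$ one may equally regard the measures as planar, with $\alpha=1+r$. By the Riesz composition formula, $\Delta V=U^\nu$, where $\nu$ is a positive multiple of $\omega$ if $a=r$, and of $|\cdot|^{a-r-d}*\omega$ if $a>r$. Thus
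\begin{equation}\label{eq:dom}
A_\phi=0\quad\phi\text{-a.e.}\qquad\Longrightarrow\qquad A_\phi\ge0\quad\text{on }\R^d.
\end{equation}

Suppose that a limit point satisfies the left side of \eqref{eq:dom}. It has no atoms, so $\nabla F_\phi$ is continuous and vanishes on $\supp\phi$. If $d=1$, then $F_\phi$ is convex and Step~1 applies. If $F_\phi$ is radial, then $\rho^{d-1}F_\phi'(\rho)$ is nonnegative and nondecreasing, and it vanishes at the outer radius of the support. Step~1 applies again.

\smallskip\noindent\emph{Step 3: cases \textup{(i)} and \textup{(ii)}.}
A change of variables gives $\int J_te^{-|X_t|}\dd\phi_0\le C\|\phi_0\|_\infty$. By Jensen's inequality and \eqref{eq:jac},
\[
\int_0^T\!\!\int A_{\phi_t}\dd\phi_t\dd t\ge-C\qquad\text{for all }T.
\]
The functional $\phi\mapsto\int A_\phi\dd\phi$ is upper semicontinuous, so it is nonnegative at some limit point $\phi$. In particular, $\int U^\phi\dd\phi<\infty$. Thus $\phi$ has no atoms, and $\nabla F_\phi=0$ on $\supp\phi$.

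The bound $|\nabla\psi_r(z+h)-\nabla\psi_r(z)|\le C|h||z|^{r-1}$ allows us to differentiate $\nabla F_\phi$ under the integral wherever $U^\phi$ is finite. At a point of the support where the derivative is nonzero, the support avoids a truncated double cone. Such points form a countable set if $d=1$, and lie on countably many Lipschitz graphs if $d=2$ \cite[Lemma 15.13]{Ma}. A measure with $\iint|x-y|^{-1}\dd\phi\dd\phi<\infty$ does not charge sets of finite length \cite[Theorem 8.7]{Ma}. Hence $D^2F_\phi=0$ holds $\phi$-a.e., and Step~2 proves (i).

In case (ii) it remains to show that $\phi$ is radial. Since $V$ is radial,
\[
x^\perp\cdot\nabla F_\phi(x)=-\int y^\perp\cdot\nabla\psi_0(x-y)\dd\phi(y).
\]
The left side has zero derivative $\phi$-a.e. Differentiating in the direction $x^\perp$ and integrating, we get
\[
0=\iint x^\perp\cdot D^2\psi_0(x-y)\,y^\perp\dd\phi(x)\dd\phi(y)
=c\int\bigl|\kappa\cdot\widehat{x^\perp\phi}(\kappa)\bigr|^2|\kappa|^{-3}\dd\kappa .
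\]
The second equality follows by Gaussian mollification, because the mollified Hessians are bounded by $C|x-y|^{-1}$. Thus $\diver(x^\perp\phi)=0$, and $\phi$ is radial.

\smallskip\noindent\emph{Step 4: radial stationary states in case \textup{(iii)}.}
Let $\rho_\phi(s)$, $0<s<1$, be the quantile function of $|x|$ under $\phi$. A unit mass on a sphere of radius at most $\rho$ produces an outward velocity of at least $2/3$ at radius $\rho$, and larger spheres produce a nonnegative one. Hence $\dot\rho\ge\frac23s-C\rho$ along the flow. For each $s$, the values $\rho_\phi(s)$ with $\phi\in\mathcal K$ therefore lie in a compact subset of $(0,\infty)$, and no $\phi\in\mathcal K$ charges the origin. Also,
\[
A_\phi(\rho)=\Delta V(\rho)-2\int\frac{\dd\phi(y)}{\max\{\rho,|y|\}}
\]
is continuous on $\mathcal K\times(0,\infty)$.

Let $\phi$ be a limit point, and let $S\subset(0,\infty)$ be the set of radii in its support. On $S$ we have $F_\phi'=0$ and $A_\phi=F_\phi''$, so $A_\phi$ vanishes at the nonisolated points of $S$. Denote the isolated radii by $R_j$, their masses by $m_j$, and put $A_j:=A_\phi(R_j)$. We claim that
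\begin{equation}\label{eq:sum}
\sum_j(A_j)_+\le\Delta V(0),\qquad\text{and}\qquad\sum_jA_j<0\ \text{ unless all }A_j=0.
\end{equation}

Suppose $A_j>0$, and let $R'$ be the preceding point of $S\cup\{0\}$. Since $\Delta V$ is superharmonic, $\rho A_\phi(\rho)$ is concave on $[R',R_j]$. Comparing it with its chord in the identity $\int_{R'}^{R_j}\rho^2A_\phi\dd\rho=0$ gives
\[
R'(2R'+R_j)A_\phi(R')+R_j(R'+2R_j)A_j\le0.
\]
Thus $R'>0$ and $A_\phi(R')<-A_j$. In particular, $A_\phi$ takes a negative value between any two radii with $A_j>0$. Now $A_\phi$ is the sum of the nonincreasing function $\Delta V\ge0$ and a nondecreasing nonpositive function, so the first assertion of \eqref{eq:sum} follows by telescoping. The second follows because distinct radii have distinct predecessors.

\smallskip\noindent\emph{Step 5: time averages in case \textup{(iii)}.}
Let $\Pi$ be a weak limit of $T^{-1}\int_0^T\delta_{\phi_t}\dd t$ along a sequence $T\to\infty$. It is a probability measure on the omega-limit set. Put $\alpha(s):=\int A_\phi(\rho_\phi(s))\dd\Pi(\phi)$. For $0<s<s+\eps<1$, let $\bar A_\phi(s)$ be the Lebesgue mean of $A_\phi$ on the shell $\rho_\phi(s)\le|x|\le\rho_\phi(s+\eps)$, or its value there if the radii coincide.

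Along the flow, the volume $v_t$ of this shell satisfies $(\log v_t)'=-\bar A_{\phi_t}(s)$. By Jensen's inequality,
\[
C\ge v_t\ge\frac\eps{\|\phi_0\|_\infty}\exp\Bigl(\frac1\eps\int_s^{s+\eps}\log J_t(\rho_{\phi_0}(s'))\dd s'\Bigr).
\]
Each quantile function has only countably many jumps. By Fubini's theorem, for almost every $s$ the two endpoint quantiles are continuous functions of $\phi$ at $\Pi$-almost every $\phi$. Taking logarithms, dividing by time, and using \eqref{eq:jac}, we obtain
\[
0\le\int\bar A_\phi(s)\dd\Pi\le\frac1\eps\int_s^{s+\eps}\alpha\qquad\text{for a.e. }s.
\]
In particular $\alpha\ge0$ a.e. Since $A_\phi\le C$, it follows that $\sum_j|A_j|m_j$ is $\Pi$-integrable.

For stationary $\phi$, the mean $\bar A_\phi(s)$ vanishes whenever the two radii differ. Integration over $s\in(0,1-\eps)$ therefore gives
\[
\int\sum_jA_j(m_j-\eps)_+\dd\Pi\le\int_0^1\alpha=\int\sum_jA_jm_j\dd\Pi .
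\]
Equivalently, $\int\sum_jA_j\min\{1,m_j/\eps\}\dd\Pi\ge0$. Let $\eps\downarrow0$. By Fatou's lemma and \eqref{eq:sum}, all $A_j$ vanish for $\Pi$-almost every $\phi$. Step~2 completes the proof.
\end{proof}

\begin{remark}
For $M>1$, the explicit states in \cite[Propositions 7.4 and 7.5]{FHS} consist of a density on a ball and a surface measure on its boundary. They satisfy $A_\phi=0$ on that ball, so they are minimizers by Step~2. Theorem~\ref{thm:conv}(iii) shows that these singular states attract all radial initial data satisfying Assumption~\ref{ass}.
\end{remark}

\section{The MMD gradient flow: the case \texorpdfstring{$a=r$, $M=1$}{a=r, M=1}}\label{sec:mmd}

In this case $E(\phi)-E(\omega)=\operatorname{MMD}^2(\phi,\omega)$ for the kernel $-|x|^q$ with $q=1+r$. The restriction $a<(1+r)/2$ holds automatically.

\begin{corollary}
For every $1\le q<2$ and all large $d$ (all $d\ge25$ if $q=1$), there are probability densities $\omega,\phi_0\in C_c^\infty(\R^d)$ for which the MMD gradient flow has no limit. Moreover, $\inf_t\operatorname{MMD}(\phi_t,\omega)>0$, and $\|\phi_t\|_{L^p}$ grows exponentially for every $p>1$.
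\end{corollary}

\begin{proof}
Take the solution of Theorem~\ref{thm:main}. Its limit points all have the same energy, and the minimizer is unique, so this energy exceeds $E(\omega)$. By \eqref{eq:speed} and \eqref{eq:width}, the support of $\phi_t$ has volume at most $Ce^{-ct}$. H\"older's inequality gives the last assertion.
\end{proof}

Thus the uniform $L^p$ bound assumed in the convergence theorem of \cite{RSW} does not propagate in general. Without it, the flow may fail to converge to any measure at all.

\section{Appendix}

\subsection{Seeds of mass less than one}\label{app:mass}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Let $n:=d-N-5\ge15$, and let $G_1:=O(3)^4\times O(n-12)$ act on $\R^n$, so that $\fa=\R^5$. We first construct a stable configuration whose background has mass exactly one. We then insert a small copy of the given seed at the origin.

\smallskip\noindent\emph{Step 1: a quartic with many local minima.}
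Let $e_4$ be the fourth elementary symmetric polynomial in five variables, and put
\[
\mathsf p(\xi):=\sum_{j=1}^5(\xi_j^2-1)^2+\tau e_4(\xi).
\]
For small $\tau>0$, it has nondegenerate local minima
\[
\xi^v=v-\tfrac\tau8\nabla e_4(v)+O(\tau^2),\qquad v\in\{\pm1\}^5.
\]
We claim that, for small $\tau>0$, no nonzero nonnegative polynomial $f$ of degree at most four vanishes at all these points.

Normalize such an $f$ to have norm one. It can be written uniquely as
\[
f=f_0+\sum_jt_jf_j+\sum_{j,l}a_{jl}t_jt_l,\qquad t_j:=\xi_j^2-1,
\]
where $(a_{jl})$ is symmetric, $f_0$ is multilinear, and $f_1,\dots,f_5$ are multilinear of degree at most two. The coefficients of a multilinear polynomial are controlled by its values at the points $\xi^v$, uniformly for small $\tau$. At these points $t_l=-\frac\tau4v_l\partial_le_4(v)+O(\tau^2)$, and
\[
f=0,\qquad\partial_jf=\partial_jf_0+2\xi_jf_j+\sum_lt_l\partial_jf_l+4\xi_j\sum_la_{jl}t_l=0.
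\]
The first equation gives $f_0=O(\tau)$. The second then gives $f_j=O(\tau)$, and the first improves to $f_0=O(\tau^2)$. Returning to the second, we find
\[
f_j(v)=\frac\tau2\sum_{|I|=4}\Bigl(\sum_{l\in I}a_{jl}\Bigr)\prod_{l\in I}v_l+O(\tau^2).
\]
Monomials are orthogonal on the cube and $\deg f_j\le2$. Hence $\sum_{l\in I}a_{jl}=O(\tau)$ for every four-element set $I$. The indicator vectors of these five sets form a basis of $\R^5$, so $a_{jl}=O(\tau)$. This contradicts the normalization and proves the claim.

Fix such a $\tau$. Consider moment vectors $(\int\xi^\beta\dd\nu)_{1\le|\beta|\le4}$ of finitely supported probability measures $\nu$. The moment vector of the uniform measure on $\{\xi^v\}$ is an interior point of this convex set, since a supporting hyperplane would contradict the claim. Choose a simplex around it inside the set, and a representing measure for each vertex. Barycentric coordinates then represent every nearby moment vector by a probability measure on a fixed finite set, depending affinely on the vector.

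\smallskip\noindent\emph{Step 2: an invertible matrix.}
Let $\mathbf e:=(1,\dots,1)$. By Lemma~\ref{lem:kernel}, $k$ is of class $C^{10}$ near $(\mathbf e,\mathbf e)$. We claim that
\[
\mathcal G:=\bigl(\partial_\xi^\alpha\partial_{\xi'}^\beta k(\mathbf e,\mathbf e)\bigr)_{1\le|\alpha|,|\beta|\le4}
\]
is negative definite. Applying \eqref{eq:cnd} to difference quotients and using Fatou's lemma gives
\[
-u\cdot\mathcal Gu\ge c\int\Bigl|\sum_\alpha u_\alpha\,\partial_\xi^\alpha\widehat{\sigma_\xi}(\kappa)\big|_{\xi=\mathbf e}\Bigr|^2|\kappa|^{-n-1-r}\dd\kappa .
\]
The function $\widehat{\sigma_\xi}(\kappa)$ is a power series in the monomials $\prod_j(\xi_j|\kappa_j|)^{2n_j}$, and all its coefficients are nonzero. The operator $\sum u_\alpha\partial_\xi^\alpha$, evaluated at $\mathbf e$, multiplies these coefficients by a polynomial in $(n_1,\dots,n_5)$. This polynomial is nonzero if $u\ne0$, because products of falling factorials are linearly independent. So the integral is positive.

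\smallskip\noindent\emph{Step 3: a stable configuration with $M=1$.}
Let $\zeta=(\zeta^v)$ range over a product of small closed balls around the points $\xi^v$, and let $\nu_\zeta$ be the uniform measure on these $32$ points. For $u$ in a fixed small ball and $0<\eps\le1$, Step~1 gives a probability measure $\mu$, affine in $u$ and continuous in $\zeta$, with
\[
\int\xi^\beta\dd(\mu-\nu_\zeta)=\beta!\,\eps^{4-|\beta|}u_\beta,\qquad1\le|\beta|\le4.
\]
Put $H(\xi):=\eps^{-4}\int k(\xi,\mathbf e+\eps\xi')\dd(\mu-\nu_\zeta)(\xi')$. Taylor's formula gives
\[
H=\sum_\beta u_\beta\,\partial_{\xi'}^\beta k(\cdot,\mathbf e)+O(\eps)\qquad\text{in }C^5\text{ near }\mathbf e,
\]
uniformly in $u$ and $\zeta$. Thus the affine map $u\mapsto(\partial^\alpha H(\mathbf e))_\alpha$ is $\mathcal Gu+O(\eps)$. For a fixed small $\delta>0$ and all small $\eps$, we can choose $u$, continuously in $\zeta$, so that
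\[
\partial^\alpha H(\mathbf e)=\delta\eps^{4-|\alpha|}\partial^\alpha\mathsf p(0),\qquad1\le|\alpha|\le4.
\]
Then
\[
\eps^{-4}\bigl(H(\mathbf e+\eps\,\cdot)-H(\mathbf e)\bigr)=\delta(\mathsf p-\mathsf p(0))+O(\eps)\qquad\text{in }C^2_{\rm loc}.
\]
For small $\eps$, the left side has exactly one critical point in each ball. It has positive definite Hessian and depends continuously on $\zeta$. By Brouwer's theorem, for some $\zeta$ these critical points are the $\zeta^v$ themselves. The points $\mathbf e+\eps\zeta^v$, with masses $1/32$, then form a stable configuration for the probability measure $\omega_1:=\int\sigma_{\mathbf e+\eps\xi'}\dd\mu(\xi')$.

\smallskip\noindent\emph{Step 4: inserting the seed.}
Regard this configuration and the given seed as lying in the two factors of $\R^d=\R^n\times\R^{N+5}$, with group $G_1\times O(N)\times O(5)$. Each of them, taken alone, keeps its positive definite Hessians. Indeed, suppose that $a=r$ and that $\omega$ and $\phi$ are supported in a subspace $Y$. At points of $Y$, for every unit vector $e\perp Y$,
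\[
\partial_e^2F_\phi=\frac{\Delta_YF_\phi}{\dim Y+r-1},
\]
and the mixed derivatives vanish. The right side is positive at the minima under consideration.

Let $\omega_2$ be the background of the seed, and let $M_2$ be its mass. For small $\ell>0$ put $\vartheta:=\ell^{(1-r)/2}$ and
\[
\omega:=(1-2\vartheta M_2)\,\omega_1+\vartheta\,(\ell\,\cdot)_\#\omega_2,\qquad
\phi:=(1-\vartheta)\Phi_p+\vartheta\,\Phi_{\ell b}.
\]
Here $p$ is near the configuration of Step~3, and $b$ is near the base of the seed.

Near the outer orbits, $F_\phi$ differs by $O(\vartheta)$ from $\psi_r*(\omega_1-\Phi_p)$. Near the origin, consider $\vartheta^{-1}\ell^{-1-r}F_\phi(\ell\,\cdot)$. The outer part of $F_\phi$ is smooth and even there. Modulo constants, the rescaled function therefore differs from $\psi_r*(\omega_2-\Phi_b)$ by $O(\ell^{1-r}/\vartheta)=O(\vartheta)$. Both estimates hold in $C^2$, jointly in the space variable and in $(p,b)$.

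The rescaled criticality equations for $p$, $b$ and the radius of the valley thus converge in $C^1$ to those of the two separate systems. These are nondegenerate by Lemma~\ref{lem:persist} and the definition of a seed. For small $\ell$ there is a nearby solution, and all Hessians remain positive definite. We obtain a seed with $G_0=G_1\times O(N)$ and background mass $1-\vartheta M_2<1$.
\end{proof}

\subsection{An explicit seed for the distance kernel}

\begin{example}\label{ex:five}
Let $a=r=0$ and $N=5$. Let $\sigma$ be uniform on $\{|x|=1,\ z=0\}$, and let $\sigma'$ be uniform on $\{x=0,\ |z|=R\}$ with $R=8/15$. The inverse distance between these spheres is $T=15/17$. Put
\[
F:=\tfrac12c_1|x|^2+\tfrac12c_2|z|^2+\tfrac16\,\psi_0*\sigma'-\psi_0*\sigma,\qquad
c_1:=\tfrac{24}{35}-\tfrac T6,\quad c_2:=T-\tfrac3{14}.
\]
The distance between two uniform points of $\mathbb S^4$ has density $\frac34t^3(1-t^2/4)$ on $[0,2]$. It follows that, on its own sphere, $\psi_0*\sigma$ has radial derivative $24/35$, second radial derivative $16/35$, and second derivative $4/5$ in the $z$-directions. Hence $\nabla F=0$ on both spheres.

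The Hessian of $F|_\fa$ is diagonal there. On the first sphere its entries are
\[
c_1+\tfrac16T(1-T^2)-\tfrac{16}{35}>0.11,\qquad
c_2+\tfrac16T\bigl(1-\tfrac15(1-T^2)\bigr)-\tfrac45>0.008.
\]
On the second they are
\[
c_1+\tfrac14-T\bigl(1-\tfrac15T^2\bigr)>0.04,\qquad
c_2+\tfrac17-T^3>0.12.
\]
Finally, $4/5<c_1/c_2<1$. So the quadratic part of $F$ is a positive combination of $\frac45|x|^2+|z|^2$ and $|x|^2+\frac45|z|^2$. As in the proof of Proposition~\ref{prop:seed}, these are limits of potentials of distant spheres in the two factors. By persistence, the conclusion of that proposition holds with $N=5$.
\end{example}

\end{document}
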